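\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Stability of centroid collocation on unstructured meshes for elastic and thermoelastic waves in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study collocation at the centroids of a surface triangulation for boundary integral equations of the first kind in three dimensions. The stability of this classical method on unstructured meshes has been a long-standing open problem. We prove stability under an explicit condition on the shape of each triangle. On a flat screen, the Laplace collocation form is at least $1/6$ of the Galerkin form whenever all angles are at least $30^\circ$, however the mesh is graded. A similar bound holds on a class of polyhedra. On smooth closed surfaces we obtain stability, and the Galerkin convergence rate up to a logarithm, for acoustic, elastic and thermoelastic scattering. This covers the single-layer equations, and the regularized hyper-singular equations with the outer integral evaluated at centroids only. We also show that some condition on the shape is necessary: the surface of a cube has arbitrarily fine meshes, uniformly shape-regular and quasi-uniform, whose collocation matrices are singular.
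\end{abstract}

\section{Introduction}

The scattering of time-harmonic elastic and thermoelastic waves by a bounded obstacle is a basic model in seismology and non-destructive testing. It is governed by the Navier equation, or by the Biot system when heat conduction is taken into account (\cite{KGBB}). Layer potentials reduce both problems to boundary integral equations (BIE) of the first kind. The kernel is weakly singular for the Dirichlet problem and hyper-singular for the Neumann problem. This paper is about the stability of the simplest boundary element method (BEM) for these equations.

Bao, Xu and Yin \cite{BXY} used G\"unter derivatives to express the hyper-singular forms of both problems through weakly singular integrals, as Han \cite{Han} had done in elastostatics. They discretized these forms by the Galerkin method, one stated reason being that it has a convergence theory. The price is a double surface integral in each matrix entry. Collocation needs only a single integral, and it is widely preferred in engineering practice. In its most common form one takes piecewise constants on flat triangles and imposes the equation at the centroids.

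The theory of collocation is much less complete (\cite{Sl,SS}). On curves it goes back to Arnold and Wendland \cite{AW83,AW85}; see \cite{MH} for oversampled variants. On surfaces there is a theory for equations of the second kind (\cite{At}). For equations of the first kind, the results known to us use rectangular grids. Costabel and McLean \cite{CM} treat splines on the torus, Costabel, Penzel and Schneider \cite{CPS} treat bilinear elements on a rectangular screen, and related results are in \cite{AHS,Po}. For triangulated surfaces, stability and even the invertibility of the Laplace collocation matrix are recorded as open problems, for instance in \cite[Chapter 2]{RS}. The theory of Galerkin methods with quadrature (\cite{GHS,SS}) does not apply. It needs the quadrature error to be a small perturbation, whereas the error of the centroid rule is as large as the Galerkin form itself on the highest mesh frequencies.

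We show that this error is the sum of a positive diagonal term and a term that can be absorbed triangle by triangle. The hypothesis involves the standard quality measure (\cite{BS})
\[
Q(\tau)=\frac{4\sqrt3\,|\tau|}{l_1^2+l_2^2+l_3^2}\in(0,1]
\]
of a triangle $\tau$ with side lengths $l_1,l_2,l_3$. One has $Q\ge3/5$ if all angles are at least $30^\circ$, and $Q\ge\sqrt3/2$ if all angles are at least $45^\circ$. For the Laplace kernel we prove that the collocation form is coercive on flat screens if $Q\ge 3/5$, and on boxes and some other polyhedra if $Q\ge4/5$. These meshes may be arbitrarily graded and may have hanging nodes (Theorem \ref{th:pos}). On smooth surfaces with quasi-uniform meshes we prove stability and convergence, of order $h^{3/2}|\log h|$ in the energy norm and $h^2|\log h|$ for the scattered field (Theorem \ref{th:main}). Here $Q\ge3/5$ suffices for acoustic waves, and for the elastic and thermoelastic Neumann problems of \cite{BXY} with nonnegative Poisson ratio. For the elastic and thermoelastic Dirichlet problems, $Q\ge\sqrt3/2$ suffices for all materials. Finally, the question for arbitrary shape-regular meshes has a negative answer, already on a cube (Theorem \ref{th:neg}).

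The proof combines two old ideas. A point charge is smeared over a sphere, as in Onsager's lemma \cite{On}, and the remaining charge is balanced by an explicit local flux, as in the method of Prager and Synge \cite{PS}. The passage to curved surfaces uses freezing of coefficients as in \cite{AW85,CM}, the geometric estimates of N\'ed\'elec \cite{Ne} and a compactness argument of Schatz type \cite{Sc}.

Section \ref{sec:mp} recalls the scattering problems, and Section \ref{sec:nm} describes the integral equations and the scheme. The stability and convergence theorems are in Section \ref{sec:st}, and the singular meshes are constructed in Section \ref{sec:ex}. Two longer proofs are placed in the appendices.

\section{Mathematical problems}
\label{sec:mp}

Let $\Omega\subset\R^3$ be a bounded domain with boundary $\G$ and outward unit normal $\nu$. Except in Sections \ref{sec:poly} and \ref{sec:ex}, $\G$ is of class $C^\infty$. The exterior is filled with a solid of density $\rho>0$ whose Lam\'e constants satisfy $\mu>0$ and $3\lambda+2\mu>0$. The frequency $\omega>0$ is fixed.

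A \emph{kernel of degree $j$} is a smooth matrix function on $\R^3\setminus\{0\}$ with a termwise differentiable asymptotic expansion at $0$ in homogeneous functions of degrees $j,j+1,\dots$. On $\G$, a kernel of degree $j\in\{-1,0\}$ defines a classical pseudodifferential operator of order $-2-j$ (\cite{HW}). We write
\[
\gamma_k(x)=\frac{e^{ik|x|}}{4\pi|x|},
\]
so that $\gamma_k-\gamma_0$ has degree $0$. The acoustic scattering problem (ASP) for $\Delta+k^2$ serves as a scalar model.

\subsection{Elastic scattering problem (ESP)}

The displacement satisfies
\[
\mu\Delta u+(\lambda+\mu)\nabla\divv u+\rho\omega^2u=0\quad\text{in }\R^3\setminus\ov\Omega
\]
and the Kupradze radiation condition. On $\G$ we prescribe either the displacement (Dirichlet problem) or the traction (Neumann problem). With $k_s^2=\rho\omega^2/\mu$ and $k_p^2=\rho\omega^2/(\lambda+2\mu)$, the fundamental solution is
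\[
E=\frac1\mu\gamma_{k_s}I+\frac1{\rho\omega^2}\nabla\nabla^\top(\gamma_{k_s}-\gamma_{k_p}).
\]
It differs by a kernel of degree $0$ from the Kelvin matrix
\begin{equation}\label{kelvin}
E_0(x)=\frac{\gamma_0(x)}{2\mu(\lambda+2\mu)}\Big[(\lambda+3\mu)I+(\lambda+\mu)\frac{xx^\top}{|x|^2}\Big].
\end{equation}

\subsection{Thermoelastic scattering problem (TESP)}

Let $\kappa$ be the thermal diffusivity and $\gamma,\eta$ the coupling constants. The displacement $u$ and the temperature variation $p$ satisfy
\[
\mu\Delta u+(\lambda+\mu)\nabla\divv u+\rho\omega^2u-\gamma\nabla p=0,\qquad
\Delta p+\frac{i\omega}{\kappa}p+i\omega\eta\divv u=0
\]
and the corresponding radiation conditions. On $\G$ we prescribe either $(u,p)$, or the thermoelastic traction and $\pa_\nu p$. The $4\times4$ fundamental solution $\widetilde E$ is given explicitly in \cite[Section 3.2]{BXY}. Expanding the exponentials there shows that $\widetilde E-\operatorname{diag}(E_0,\gamma_0)$ has degree $0$.

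\section{Numerical method}
\label{sec:nm}

For a kernel $K$ and densities $\sigma,\chi$ on a surface, put
\[
b_K(\sigma,\chi)=\iint\ov{\chi(x)}\cdot K(x-y)\sigma(y)\,ds_y\,ds_x .
\]
Each of our BIE takes the following form: find $u\in H^s(\G)^d$ such that
\begin{equation}\label{bie}
a(u,v):=b_K(Du,Dv)=\langle f,v\rangle\qquad\text{for all }v\in H^s(\G)^d .
\end{equation}
Here $d=1,3,4$ for the ASP, ESP and TESP, and $K$ has degree $-1$. We call the frequency \emph{regular} if \eqref{bie} with $f=0$ has only the trivial solution. This is the usual exclusion of interior eigenfrequencies.

\subsection{BIE for the Dirichlet problems}

We represent the field by a single-layer potential. Then $s=-1/2$, $D$ is the identity, and $K$ is $\gamma_k$, $E$ or $\widetilde E$. We set $D'=D$ and denote the leading part of $K$ by $K_0$. Thus $K_0$ is $\gamma_0$, $E_0$ or $\operatorname{diag}(E_0,\gamma_0)$.

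\subsection{BIE for the Neumann problems}

We represent the field by a double-layer potential. Then $s=1/2$ and $a$ is the form of the hyper-singular operator. Put
\[
Du=(D'u,D''u),\qquad D'u=(\nu\times\nabla u_l)_{l=1}^d,\qquad D''u=(\nu u_l)_{l=1}^d .
\]
The G\"unter derivatives $m^{ij}=\nu_j\pa_i-\nu_i\pa_j$, $i\ne j$, are the components of $\nu\times\nabla$ up to sign. We write $(Mu)_i=\sum_jm^{ij}u_j$.

The regularized formulations of \cite[Theorems 4.1 and 4.3--4.5]{BXY}, after integration by parts on $\G$, have the form \eqref{bie}. We need only one further property of them. The block of $K$ that pairs $D'u$ with $D'v$ is the sum of a kernel of degree $0$ and a homogeneous kernel $K_0$. For the ESP, $K_0$ is read off from the integrand of the static formula (cf.\ \cite{Han})
\begin{multline}\label{han}
b_{K_0}(D'u,D'v)=\mu\sum_{l}b_{\gamma_0}(\nu\times\nabla u_l,\nu\times\nabla v_l)
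+b_{2\mu\gamma_0I-4\mu^2E_0}(Mu,Mv)\\
-\mu\sum_{j,k,l}b_{\gamma_0}(m^{kj}u_l,m^{lk}v_j).
\end{multline}
For the ASP we use Maue's formula (\cite{HW}), whose leading part is $b_{\gamma_0}(\nu\times\nabla u,\nu\times\nabla v)$. For the TESP the leading part is the sum of \eqref{han} for the displacement and this scalar form for the temperature.

\subsection{Collocation BEM}
\label{sec:bem}

Let $\{\tau_i\}$ be a finite family of flat triangles with centroids $x_i$. On their union we define the collocation form and its quadrature error by
\[
c_K(\sigma,\chi)=\sum_i|\tau_i|\,\ov{\chi(x_i)}\cdot\int K(x_i-y)\sigma(y)\,ds_y,\qquad e_K=c_K-b_K .
\]
We denote by $\Pi$ the operator that replaces a function by its mean on each triangle.

For a smooth surface we use conforming triangulated surfaces $\G_h=\bigcup\ov{\tau_i}$ with vertices on $\G$. We assume that $c_0h\le\operatorname{diam}\tau_i\le h$ with $c_0>0$ fixed, and that the nearest point projection $P_\G:\G_h\to\G$ is bijective. Functions on $\G_h$ and on $\G$ are identified through $P_\G$. The space $X_h$ consists of piecewise constants for the Dirichlet problems, and of continuous piecewise linear functions for the Neumann problems. Let $D_h$ and $D_h'$ be the operators $D$ and $D'$ of the surface $\G_h$. The scheme is to find $u_h\in X_h$ with
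\begin{equation}\label{scheme}
a_h(u_h,v):=c_K(D_hu_h,D_hv)=f_h(v):=\sum_i|\tau_i|\,\ov{v(x_i)}\cdot f(P_\G x_i)\qquad\text{for all }v\in X_h.
\end{equation}
For the Dirichlet problems this is the classical centroid collocation method
\[
\int_{\G_h}K(x_i-y)u_h(y)\,ds_y=f(P_\G x_i)\qquad\text{for all }i.
\]
For the Neumann problems it is the scheme of \cite{BXY} with every outer integral, singular or not, replaced by one evaluation at the centroid. The inner integrals are taken to be exact.

A triangle $\tau$ is an affine image of an equilateral triangle, and the image of the incircle is the Steiner inellipse of $\tau$. Let its semi-axes be $r$ and $tr$, with $t\ge1$. Then $|\tau|=3\sqrt3\,tr^2$ and $\sum l_j^2=18(1+t^2)r^2$, so that
\[
Q(\tau)=\frac{2t}{1+t^2}.
\]
The conditions $Q\ge3/5$, $Q\ge4/5$ and $Q\ge\sqrt3/2$ therefore mean $t\le3$, $t\le2$ and $t\le\sqrt3$. Moreover, $\sqrt3/Q$ is the sum of the cotangents of the angles. Under a lower bound on the angles, this sum is largest when two angles equal the bound. This gives the angle criteria stated in the introduction.

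\section{Stability of the collocation BEM}
\label{sec:st}

We first prove an identity for the error of the centroid rule on one triangle. We then apply it to the Laplace kernel, to the elastic kernels on a plane, and to the scattering problems. We write $V\sigma=\int\gamma_0(\cdot-y)\sigma(y)\,ds_y$ and
\[
\|\sigma\|_V^2=b_{\gamma_0}(\sigma,\sigma)=\|\nabla V\sigma\|^2 .
\]
In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R^3)$. In Sections \ref{sec:one}--\ref{sec:plane} all functions are real. The kernels there are real, so the lower bounds hold for $\re c_K$ on complex densities as well.

\subsection{The centroid rule on one triangle}
\label{sec:one}

Use coordinates $x=(x',z)$ with $x'=(x_1,x_2)$ and $\varrho=|x'|$. Let $\tau$ be an open triangle in the plane $z=0$ whose Steiner inellipse is $x_1^2/t^2+x_2^2=1$. Put
\[
A=|\tau|=3\sqrt3\,t,\qquad w=\pi/A,\qquad P=\tau\times(-2,2).
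\]
The prism $P$ contains the open unit ball. Let $m(u)$ be the mean of $u$ over $\tau$, and let $S(u)$ be its mean over the unit sphere.

\begin{lemma}\label{le:flux}
There is a field $F\in L^2(\R^3)^3$, vanishing outside $P$, such that
\[
S(u)-m(u)=(F,\nabla u)\quad\text{for all }u\in H^1_{loc}(\R^3),\qquad
4\pi\|F\|^2\le0.48\,t+\frac{0.8}{t}-0.64 .
\]
Its first two components are even in $z$ and its third component is odd.
\end{lemma}
\begin{proof}
The construction is given in Appendix \ref{app:a}.
\end{proof}

Let $B$ be $27$ times the product of the barycentric coordinates of $\tau$, extended by zero. Define
\[
\varphi=\frac{B(x')(1-|z|/2)_+}{8\pi},\qquad
\psi=\frac{(1-\varrho^2)_+(1-|z|)_+^2}{2\pi},\qquad
G=F-\nabla\varphi,\qquad G'=F+\nabla\psi ,
\]
and
\[
\vartheta(x')=\frac1{4\pi}\Big(\frac1\varrho-1\Big)_++\frac{B(x')}{8\pi},\qquad
g=m(\vartheta)=\frac1{4\pi}\Big(w+\frac9{40}\Big).
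\]

\begin{lemma}\label{le:id}
Let $u\in H^1_{loc}(\R^3)$ be continuous. Suppose that in $P$ the distribution $-\Delta u$ is a surface density $\sigma\in L^p(\tau)$ with $p>2$. Then
\begin{equation}\label{id1}
u(0)-m(u)=\int_\tau\vartheta\sigma\,ds+(G,\nabla u).
\end{equation}
If $\sigma$ is a harmonic function of $x'$ in $\tau$, then also
\begin{equation}\label{id2}
u(0)-m(u)=(G',\nabla u).
\end{equation}
Furthermore,
\begin{equation}\label{est1}
\|G\|^2\le\tfrac56\cdot4g\quad\text{if }t\le3.01,\qquad \|G\|^2\le0.46\cdot4g\quad\text{if }t\le2,
\end{equation}
and
\begin{equation}\label{est2}
\tfrac1{21}\big[36\|G\|^2-12(G,G')+8\|G'\|^2\big]\le\tfrac{15}{16}\cdot4g\quad\text{if }t\le1.735 .
\end{equation}
\end{lemma}

\begin{proof}
The Green function of the unit ball gives
\[
u(0)-S(u)=\frac1{4\pi}\int_\tau\Big(\frac1\varrho-1\Big)_+\sigma\,ds .
\]
Since $\varphi\in H_0^1(P)$, we have $(\nabla\varphi,\nabla u)=\int_\tau\varphi\sigma\,ds$. Together with Lemma \ref{le:flux} this proves \eqref{id1}. If $\sigma$ is harmonic, the mean value property on circles shows that $u(0)-S(u)$ and $(\nabla\psi,\nabla u)=\int_\tau\psi\sigma\,ds$ both equal $\sigma(0)/4$. This proves \eqref{id2}.

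Put $\beta=1+t^{-2}$. The means of $B$, $B^2$ and $|\nabla B|^2$ over $\tau$ are $9/20$, $81/280$ and $27\beta/40$. On $\tau$, the function $B$ equals $1-\frac34(x_1^2/t^2+x_2^2)$ plus a homogeneous cubic. The cubic is odd, so it drops out of integrals against radial functions. Computing the products with $F$ by Lemma \ref{le:flux}, we find
\begin{align*}
4\pi(F,\nabla\varphi)&=\frac3{20}-\frac{13\beta}{128},&
4\pi\|\nabla\varphi\|^2&=\frac A{16\pi}\Big(\frac{9\beta}{10}+\frac{81}{280}\Big)\le0.123\,t+\frac{0.094}t,\\
4\pi(F,\nabla\psi)&=\frac1{15}-w,&
4\pi\|\nabla\psi\|^2&=\frac{76}{45},\qquad 4\pi(\nabla\varphi,\nabla\psi)=\frac18+\frac{3\beta}{32}.
\end{align*}
Since $tw=0.604599\ldots$, it follows that
\[
4\pi t\|G\|^2\le L_1(t):=0.603\,t^2-0.736\,t+0.894+\frac{0.204}t,\qquad
4\pi t\cdot4g\ge R_1(t):=2.418+0.9\,t .
\]
The bracket in \eqref{est2} equals
\[
32\|F\|^2-60(F,\nabla\varphi)+4(F,\nabla\psi)+36\|\nabla\varphi\|^2+12(\nabla\varphi,\nabla\psi)+8\|\nabla\psi\|^2 .
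\]
After multiplication by $4\pi t$ it is at most
\[
L_2(t):=19.79\,t^2-6.98\,t+26.57+\frac{7.22}t,
\]
while $4\pi t\cdot84g\ge R_2(t):=50.78+18.9\,t$. The functions $L_j$ are convex and the $R_j$ are affine, so it suffices to check the end points. Rounding $L_j$ up and $R_j$ down, we have
\[
\begin{array}{c|ccc}
t&1&2&3.01\\ \hline
L_1&0.965&1.936&4.210\\
R_1&3.318&4.218&5.127
\end{array}
\qquad\qquad
\begin{array}{c|cc}
t&1&1.735\\ \hline
L_2&46.60&78.20\\
R_2&69.68&83.57
\end{array}
\]
These values give \eqref{est1} and \eqref{est2}.
\end{proof}

For a general triangle $\tau_i$ with smaller semi-axis $r_i$, we use coordinates centred at its centroid and set
\[
P_i=\tau_i\times(-2r_i,2r_i),\quad G_i=r_i^{-2}G(\cdot/r_i),\quad G_i'=r_i^{-2}G'(\cdot/r_i),\quad
\vartheta_i=r_i^{-1}\vartheta(\cdot/r_i),\quad g_i=g/r_i .
\]
Lemma \ref{le:id} is invariant under this scaling. We write $m_i$ for the mean over $\tau_i$.

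\subsection{The Laplace kernel on polyhedral surfaces}
\label{sec:poly}

Consider a finite family of triangles such that $P_i\cap\tau_j=\emptyset$ for $i\ne j$. Let $N(x)$ be the number of prisms that contain $x$. Take the essential supremum of $N$ over each of the two halves of $P_i$, and let $n_i$ be the average of these two numbers. We call the family \emph{admissible} if each triangle satisfies
\[
Q(\tau_i)\ge\tfrac35\ \text{ and }\ n_i=1,\qquad\text{or}\qquad Q(\tau_i)\ge\tfrac45\ \text{ and }\ n_i\le2 .
\]
In particular $N\le3$ almost everywhere. No conformity is required, and neighbouring triangles may have very different sizes.

Disjoint coplanar triangles with $Q\ge3/5$ are admissible. So is every sufficiently fine mesh with $Q\ge4/5$ on a box or, more generally, on a convex polyhedron with three faces at each vertex and no acute dihedral angle. Indeed, the outer halves of the prisms are then disjoint. The inner halves lie inside the polyhedron, and a point belongs to at most three of them.

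\begin{theorem}\label{th:pos}
For an admissible family and piecewise constant $\sigma,\chi$,
\[
c_{\gamma_0}(\sigma,\sigma)\ge0.08\,\|\sigma\|_V^2,\qquad |c_{\gamma_0}(\sigma,\chi)|\le C\|\sigma\|_V\|\chi\|_V,
\]
with an absolute constant $C$. In particular, the collocation matrix is invertible. For disjoint coplanar triangles with $t\le3.01$ one has $c_{\gamma_0}(\sigma,\sigma)\ge\frac16\|\sigma\|_V^2$.
\end{theorem}

\begin{proof}
Let $q_i=\int_{\tau_i}\sigma\,ds$, $q_i'=\int_{\tau_i}\chi\,ds$ and $u=V\sigma$. By \eqref{id1},
\begin{equation}\label{split}
c_{\gamma_0}(\sigma,\chi)=b_{\gamma_0}(\sigma,\chi)+\sum_ig_iq_iq_i'+\Big(\sum_iq_i'G_i,\nabla u\Big).
\end{equation}
The function $|G_i|^2$ is even with respect to the plane of $\tau_i$. Hence the Cauchy--Schwarz inequality and \eqref{est1} give
\begin{equation}\label{sumG}
\Big\|\sum_iq_iG_i\Big\|^2\le\sum_iq_i^2\int N|G_i|^2\,dx\le\sum_in_iq_i^2\|G_i\|^2\le4\theta\sum_ig_iq_i^2,
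\end{equation}
with $\theta=0.92$ in general and $\theta=5/6$ in the coplanar case. Writing $X^2=\sum g_iq_i^2$, we obtain
\[
c_{\gamma_0}(\sigma,\sigma)\ge\|\sigma\|_V^2+X^2-2\sqrt\theta\,X\|\sigma\|_V\ge(1-\theta)\|\sigma\|_V^2 .
\]
Testing $-\Delta u$ with the rescaled function $\varphi$ gives $g_iq_i^2\le C\int_{P_i}|\nabla u|^2dx$. Since $N\le3$,
\begin{equation}\label{inv}
\sum_ig_iq_i^2\le C\|\sigma\|_V^2 .
\end{equation}
The upper bound follows from \eqref{split}--\eqref{inv}.
\end{proof}

\begin{theorem}\label{th:poly}
Let $\G$ be the union of an admissible family, and let $\sigma\in L^p(\G)$ with $p>2$. Let $\sigma_h$ be the piecewise constant function with $V\sigma_h(x_i)=V\sigma(x_i)$ for all $i$. Then, with $h_i=\operatorname{diam}\tau_i$,
\[
\|\sigma-\sigma_h\|_V^2\le C_p\sum_ih_i^{3-4/p}\|\sigma-\Pi\sigma\|_{L^p(\tau_i)}^2 ,
\]
where $C_p$ depends only on $p$.
\end{theorem}

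\begin{proof}
Put $\sigma'=\sigma-\Pi\sigma$ and $\chi=\sigma_h-\Pi\sigma$, so that $c_{\gamma_0}(\chi,\chi)=c_{\gamma_0}(\sigma',\chi)$. Apply \eqref{id1} to $V\sigma'$, and apply Theorem \ref{th:pos}, \eqref{sumG} and \eqref{inv} to $\chi$. This gives
\[
\|\chi\|_V^2\le C\|\sigma'\|_V^2+C\sum_ih_i\Big|\int_{\tau_i}\vartheta_i\sigma'\,ds\Big|^2 .
\]
The last sum has the required bound because $\|\vartheta_i\|_{L^{p/(p-1)}}\le C_ph_i^{1-2/p}$. Since $\sigma'$ has mean zero on each triangle, the trace and Poincar\'e inequalities on $P_i$ give
\[
\|\sigma'\|_V^2=\int_\G\sigma'\,V\sigma'\,ds\le C\sum_ih_i^{1/2}\|\sigma'\|_{L^2(\tau_i)}\|\nabla V\sigma'\|_{L^2(P_i)} .
\]
Hence $\|\sigma'\|_V^2\le C\sum h_i\|\sigma'\|^2_{L^2(\tau_i)}$, and H\"older's inequality finishes the proof.
\end{proof}

With $h=\max h_i$, the error is therefore $O(h^{1/2})$ for every $\sigma\in L^p(\G)$. It is $O(h^{3/2})$ if $\sigma$ is Lipschitz on each face.

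\subsection{The elastic kernels on a plane}
\label{sec:plane}

In this subsection the triangles are disjoint and lie in one plane, which we may take to be $z=0$. Put $R(x')=2x'x'^\top/|x'|^2-I$. On this plane \eqref{kelvin} is block diagonal:
\begin{equation}\label{blocks}
E_0=\frac{3\lambda+7\mu}{4\mu(\lambda+2\mu)}
\begin{bmatrix}\gamma_0(I+\delta R)&0\\0&(1-\delta)\gamma_0\end{bmatrix},\qquad
\delta=\frac{\lambda+\mu}{3\lambda+7\mu}\in\Big(0,\frac13\Big).
\end{equation}
The planar Fourier transforms of $\gamma_0$ and $\gamma_0R$ are $1/(2|\xi|)$ and $-R(\xi)/(2|\xi|)$.

\begin{theorem}\label{th:kelvin}
If $t\le1.735$ for all triangles, then $c_{E_0}(\sigma,\sigma)\ge\frac1{16}b_{E_0}(\sigma,\sigma)$ for every piecewise constant vector field $\sigma$.
\end{theorem}

\begin{proof}
Theorem \ref{th:pos} covers the normal component. For the tangential kernel $K=\gamma_0(I+\delta R)$, the inequality is affine in $\delta$, and it holds for $\delta=0$ by the same theorem. It remains to treat $\delta=1/3$.

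Let $\sigma$ be tangential, and let $\sigma^*=\sigma-2\nabla\Delta^{-1}\divv\sigma$, where the operators act in the plane. The Fourier multiplier of this map is the orthogonal matrix $-R(\xi)$. The field $\sigma^*$ belongs to $L^p$ for $1<p<\infty$ and is $O(|x'|^{-2})$ at infinity. It is harmonic inside each triangle, because $\Delta\sigma^*=\Delta\sigma-2\nabla\divv\sigma$ vanishes there.

Put $u=V\sigma$ and $v=V\sigma^*$. Then $K*\sigma=u+v/3$ on the plane, and $\|\nabla v\|=\|\nabla u\|$. Hence
\[
b:=b_K(\sigma,\sigma)=\|\nabla u\|^2+\tfrac13(\nabla u,\nabla v)
=\tfrac23\|\nabla u\|^2+\tfrac13(\nabla u,\nabla v)+\tfrac13\|\nabla v\|^2 .
\]
The last expression is a positive definite form in $(\nabla u,\nabla v)$. The inverse of its matrix is $\frac17\left[\begin{smallmatrix}12&-6\\-6&24\end{smallmatrix}\right]$.

Let $q_i=\int_{\tau_i}\sigma\,ds\in\R^2$, and put $X^2=\sum g_i|q_i|^2$, $\mathbf G=\sum q_i\otimes G_i$ and $\mathbf G'=\sum q_i\otimes G_i'$. Applying \eqref{id1} to $u$ and \eqref{id2} to $v$, we get
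\[
c_K(\sigma,\sigma)=b+X^2+(\mathbf G,\nabla u)+\tfrac13(\mathbf G',\nabla v).
\]
The prisms are disjoint. The Cauchy--Schwarz inequality for the above form and \eqref{est2} therefore give
\[
\big|(\mathbf G,\nabla u)+\tfrac13(\mathbf G',\nabla v)\big|^2
\le\tfrac1{21}\big[36\|\mathbf G\|^2-12(\mathbf G,\mathbf G')+8\|\mathbf G'\|^2\big]\,b\le\tfrac{15}{16}\cdot4X^2b .
\]
Completing the square in $X$ yields $c_K(\sigma,\sigma)\ge b/16$.
\end{proof}

For the hyper-singular operator, the regularized form \eqref{han} reduces to scalar forms even after the centroid rule has been applied.

\begin{theorem}\label{th:hyper}
Let $\lambda\ge0$, let $K_0$ be the kernel of \eqref{han}, and let $t\le3.01$ for all triangles. Then $c_{K_0}(D'u,D'u)\ge\frac16b_{K_0}(D'u,D'u)$ for every continuous piecewise linear vector field $u$ on the plane that vanishes outside the triangles.
\end{theorem}

\begin{proof}
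Write $u=(u',u_3)$ and $c[\sigma]=c_{\gamma_0}(\sigma,\sigma)$. On the plane, $Mu=(\nabla u_3,-\divv u')$. The tangential part of $Mu$ is a gradient, on which the multiplier $R(\xi)$ acts as the identity. By \eqref{blocks},
\[
(2\mu\gamma_0I-4\mu^2E_0)*Mu=-\frac{2\mu^2}{\lambda+2\mu}\,\gamma_0*Mu .
\]
Both sides are continuous, so this identity holds at the centroids. The three terms of \eqref{han} thus contribute
\[
\mu c[\nabla u']+\mu c[\nabla u_3],\qquad
-\frac{2\mu^2}{\lambda+2\mu}\big(c[\nabla u_3]+c[\divv u']\big),\qquad
\mu\sum_{j,l=1}^2c_{\gamma_0}(\pa_ju_l,\pa_lu_j)+\mu c[\nabla u_3].
\]
Let $e^0(u')$ be the trace-free symmetric part of the $2\times2$ matrix $\nabla u'$. The sum of the three terms is
\begin{equation}\label{sos}
c_{K_0}(D'u,D'u)=2\mu\,c[e^0(u')]+\frac{\lambda\mu}{\lambda+2\mu}\,c[\divv u']+\frac{2\mu(\lambda+\mu)}{\lambda+2\mu}\,c[\nabla u_3].
\end{equation}
The same identity holds with $b$ in place of $c$. The coefficients are nonnegative and the arguments are piecewise constant, so Theorem \ref{th:pos} applies to each term.
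\end{proof}

\subsection{Convergence for the scattering problems}

\begin{theorem}\label{th:main}
Let $\G$ be smooth, let the meshes be as in Section \ref{sec:bem}, and let the frequency be regular. Consider any of the following cases:
\begin{itemize}
\item[(i)] the Dirichlet or Neumann ASP, with $Q\ge3/5$ for all triangles;
\item[(ii)] the Neumann ESP or TESP, with $\lambda\ge0$ and $Q\ge3/5$ for all triangles;
\item[(iii)] the Dirichlet ESP or TESP, with $Q\ge\sqrt3/2$ for all triangles.
\end{itemize}
Then there are $h_0,c>0$ such that, for $h\le h_0$,
\begin{equation}\label{infsup}
\sup_{0\ne v'\in X_h}\frac{|a_h(v,v')|}{\|v'\|_{H^s(\G)}}\ge c\,\|v\|_{H^s(\G)}\qquad\text{for all }v\in X_h .
\end{equation}
In particular, \eqref{scheme} has a unique solution. If $f$ is smooth and $u$ solves \eqref{bie}, then
\[
\|u-u_h\|_{H^s(\G)}\le Ch^{3/2}|\log h| .
\]
The layer potential of $u_h$ on $\G_h$ differs from that of $u$ on $\G$ by $O(h^2|\log h|)$, uniformly on compact subsets of $\R^3\setminus\ov\Omega$.
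\end{theorem}
\begin{proof}
The proof is given in Appendix \ref{app:b}.
\end{proof}

\begin{remark}
Apart from the logarithm, these are the rates of the Galerkin method on flat triangles. The second one corresponds to the order $h^2$ observed numerically for the ESP in \cite{BXY}.
\end{remark}

\section{Meshes with a singular collocation matrix}
\label{sec:ex}

For the Laplace single-layer operator, the Galerkin matrix is positive definite on every mesh. We now show that for collocation the bound on $Q$ cannot be replaced by an arbitrary positive lower bound, even for small $h$.

\begin{theorem}\label{th:neg}
Let $\G$ be the surface of the unit cube. There are constants $c,C>0$ with the following property. For every sufficiently large $n$, there is a conforming triangulation of $\G$ with
\[
Q(\tau_i)\ge c,\qquad c/n\le\operatorname{diam}\tau_i\le C/n\qquad\text{for all }i,
\]
whose collocation matrix $\big(\int_{\tau_j}\gamma_0(x_i-y)\,ds_y\big)_{i,j}$ is singular.
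\end{theorem}

\begin{proof}
\emph{The mesh.} Rescale the cube to have side $4n$. Divide its faces into squares of side $4$, and cut each square along a diagonal. Near the centre of one face, choose coordinates in which $[0,4]\times[0,4]$ and $[0,4]\times[-4,0]$ are two of the squares. We change the mesh in these two squares only. For $\zeta$ near $1$ and small $\eps>0$, put
\[
p_0=(0,0),\quad p_1=(\zeta,-\eps),\quad p_2=(2,\eps),\quad p_3=(3,\eps),\quad p_4=(4,0),
\]
and take the three thin triangles
\[
T_1=p_0p_1p_4,\qquad T_2=p_0p_3p_4,\qquad T_3=p_0p_2p_3 .
\]
Triangulate the rest of the upper square by joining $(5/2,3/2)$ to $p_0,p_2,p_3,p_4,(4,4),(0,4)$. Triangulate the rest of the lower square by joining $(3/2,-3/2)$ to $p_0,p_1,p_4,(4,-4),(0,-4)$. The resulting mesh is conforming.

For $\zeta=1$ and $\eps=0$, the smallest quality of these eleven triangles is $3\sqrt3/8>3/5$. Hence there is $\zeta_0\in(0,1/4)$ such that all triangles other than $T_1,T_2,T_3$ form an admissible family whenever $|\zeta-1|\le\zeta_0$, $\eps$ is small and $n$ is large. We call these triangles regular. All constants below are independent of $n$, $\zeta$ and $\eps$.

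Divide the $j$th column of the collocation matrix by $|\tau_j|$. Split the result into blocks $\mathbf A_{RR},\mathbf A_{RT},\mathbf A_{TR},\mathbf A_{TT}$ according to regular and thin triangles. By Theorem \ref{th:pos}, $\mathbf A_{RR}$ is invertible. It is therefore enough to make the $3\times3$ matrix
\[
\mathbf S=\mathbf A_{TT}-\mathbf A_{TR}\mathbf A_{RR}^{-1}\mathbf A_{RT}
\]
singular.

\emph{The coupling term is bounded.} Let $\sigma$ be piecewise constant on the regular triangles, with charges $q_i=\int_{\tau_i}\sigma\,ds$. By \eqref{inv}, $\sum q_i^2\le C\|\sigma\|_V^2$. The value of $V\sigma$ at a point differs from its mean over the unit ball about that point by at most $C\max|q_i|$. That mean is at most $C\|V\sigma\|_{L^6(\R^3)}\le C\|\sigma\|_V$. Thus
\begin{equation}\label{sup}
\sup|V\sigma|\le C\|\sigma\|_V .
\end{equation}
Let $U_j=V(\one_{T_j}/|T_j|)$. For regular triangles we have $|U_j(x_i)-m_i(U_j)|\le C(1+|x_i|)^{-3}$. For distant triangles this follows from Taylor's formula. For nearby ones both terms are bounded, since $x_i$ stays away from $T_j$ and $V\one_{\tau_i}$ is bounded. Moreover, $\sum q_im_i(U_j)$ is the mean of $V\sigma$ over $T_j$. It follows that
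\[
\Big|\sum_iq_iU_j(x_i)\Big|\le C\|\sigma\|_V .
\]
Now let $q$ be the $j$th column of $\mathbf A_{RR}^{-1}\mathbf A_{RT}$. Then $0.08\|\sigma\|_V^2\le q^\top\mathbf A_{RR}q=\sum q_iU_j(x_i)$, and so $\|\sigma\|_V\le C$. By \eqref{sup}, $\mathbf A_{TR}q$ is bounded. Hence $\mathbf S=\mathbf A_{TT}+O(1)$.

\emph{The thin block.} The centroids of $T_1,T_2,T_3$ have abscissae
\[
\xi_1=\frac{4+\zeta}3,\qquad\xi_2=\frac73,\qquad\xi_3=\frac53 .
\]
The projection of the measure $\one_{T_j}\,ds/|T_j|$ to the horizontal axis has a hat function $H_j$ as its density. In the integral defining $(\mathbf A_{TT})_{ij}$, the points with abscissa $\xi$ such that $|\xi-\xi_i|\le\eps$ contribute $O(1)$. At the other points the kernel is $(4\pi|\xi-\xi_i|)^{-1}+O(\eps^2|\xi-\xi_i|^{-3})$. Since $H_j$ is Lipschitz,
\[
\mathbf S_{ij}=\frac{\log(1/\eps)}{2\pi}H_j(\xi_i)+O(1).
\]
At the three points $\xi_i$ we have $H_1(\xi)=(4-\xi)/(8-2\zeta)$ and $H_2(\xi)=\xi/6$. The function $H_3-2H_2$ takes the values $0,-1/3,0$ there. Therefore
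\[
\det\big(H_j(\xi_i)\big)=\frac{\xi_3-\xi_1}{9(4-\zeta)}=\frac{1-\zeta}{27(4-\zeta)} .
\]
We can thus fix $\eps>0$, independently of $n$, so that $\det\mathbf S$ has opposite signs at $\zeta=1\pm\zeta_0$. By continuity it vanishes for some intermediate value $\zeta=\zeta_n$. As $\eps$ is fixed, the qualities and the rescaled diameters of all triangles are bounded above and below independently of $n$.
\end{proof}

\begin{remark}
The constant $c$ produced by this proof is very small, and we do not claim that the bounds on $Q$ in Section \ref{sec:st} are sharp. The exact thresholds remain to be found, as does a positive result for polyhedra with arbitrary dihedral angles.
\end{remark}

\appendix

\section{Proof of Lemma \ref{le:flux}}
\label{app:a}

All fields are extended by zero, and divergences are taken in the sense of distributions in the whole plane or space. Norms are $L^2$ norms, and $\mathbb D$ is the unit disk.

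\medskip\noindent\emph{Step 1: a field on the equilateral triangle.}
Let $\hat\tau$ be the image of $\tau$ under $y=(x_1/t,x_2)$. It is equilateral, with incircle $\pa\mathbb D$ and area $A_0=3\sqrt3$. Measure the polar angle $\theta$ from the normal to one side. Then $\pa\hat\tau$ is the curve $|y|=L(\theta)$, where $L$ has period $2\pi/3$ and $L(\theta)=\sec\theta$ for $|\theta|\le\pi/3$. Put $\alpha=1-\pi/A_0=0.395400\ldots$ and write
\[
\frac{L^2-1}{2A_0}=\frac\alpha{2\pi}+\sum_{l=3,6,\dots}a_l\cos l\theta,\qquad
U(y)=\sum_{l=3,6,\dots}\frac{a_l}l|y|^l\cos l\theta .
\]
Since $\int_0^{\pi/3}\tan^4\theta\,d\theta=\pi/3$, Parseval's identity gives
\begin{equation}\label{pars}
\pi\sum a_l^2=\frac\pi{54}-\frac{\alpha^2}{2\pi}<0.0333 .
\end{equation}
Define
\[
X=\frac{\alpha y}{2\pi}+\nabla U\quad\text{in }\mathbb D,\qquad
X=\frac1{2A_0}\Big(\frac{L^2}{|y|^2}-1\Big)y\quad\text{in }\hat\tau\setminus\mathbb D .
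\]
The normal component of $X$ is continuous across $\pa\mathbb D$ and vanishes on $\pa\hat\tau$. Hence $\divv X=\one_{\mathbb D}/\pi-\one_{\hat\tau}/A_0$. Moreover,
\begin{align*}
\int_{\mathbb D}|X|^2dy&=\frac{\alpha^2}{8\pi}+\pi\sum\frac{a_l^2}l<0.00623+0.0111,\\
\int_{\hat\tau\setminus\mathbb D}|X|^2dy&=\frac1{18}\int_0^{\pi/3}\Big[L^4\log L-L^2(L^2-1)+\frac{L^4-1}4\Big]d\theta\\
&=\frac1{18}\Big[2\sqrt3\log2-\frac{3\sqrt3}2+\frac{5\pi}{36}\Big]<0.0133 .
\end{align*}
Thus $4\pi\|X\|^2<0.385$. The field $X$ commutes with rotation by $2\pi/3$, so its two Cartesian components have equal norms.

\medskip\noindent\emph{Step 2: a field on $\tau$.}
Let $\mathcal E$ be the interior of the Steiner inellipse. Put $H=(1-\varrho^2)_+^{1/2}$ and
\[
d=\frac{3H}{2\pi}-\frac{\one_\tau}A .
\]
Define
\begin{align*}
Y_0&=\frac{H^2-H^3}{2\pi\varrho^2}\,x',\\
Y_1&=\frac{\operatorname{sgn}x_1}\pi\Big(\min\big\{|x_1|,(1-x_2^2)^{1/2}\big\}-\frac{|x_1|}t\Big)(1,0)\quad\text{in }\mathcal E,\\
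Y_2&=\big(X_1(y),\,X_2(y)/t\big),\qquad y=(x_1/t,x_2).
\end{align*}
Their divergences are
\[
\frac{3H}{2\pi}-\frac{\one_{\mathbb D}}\pi,\qquad
\frac{\one_{\mathbb D}}\pi-\frac{\one_{\mathcal E}}{\pi t},\qquad
\frac{\one_{\mathcal E}}{\pi t}-\frac{\one_\tau}A .
\]
So $Y=Y_0+Y_1+Y_2$ vanishes outside $\tau$ and satisfies $\divv Y=d$. Direct integration gives
\[
4\pi\|Y_0\|^2=2\int_0^1\frac{H^5(1-H)}{1+H}\,dH=\frac{14}5-4\log2,\qquad
4\pi\|Y_1\|^2=t+\frac1t-2,
\]
and Step 1 gives $4\pi\|Y_2\|^2\le0.1925\,(t+1/t)$.

The field $Y_0$ is the gradient of a radial function that vanishes outside $\mathbb D$ and has integral $-1/40$. In $\mathbb D$ we have $\divv(Y_1+Y_2)=1/\pi-1/A$. Hence
\[
8\pi(Y_0,Y_1+Y_2)=\frac{1-w}5 .
\]
In $\mathcal E$, the first component of $Y_2$ is $t\,\pa\Theta/\pa x_1$, where $\Theta(x')=\alpha|y|^2/(4\pi)+U(y)$. It follows that $(Y_1,Y_2)$ is $t$ times the difference of the means of $\Theta$ over $\mathcal E$ and over $\mathbb D$. The quadratic part of $\Theta$ contributes $\alpha(t-1/t)/(16\pi)$.

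The mean of $U(y)$ over $x'\in\mathcal E$ is zero. As $x'$ runs over $\mathbb D$, the point $y$ runs over an ellipse with semi-axes $1/t$ and $1$. The mean of $(y_1+iy_2)^l$ over this ellipse vanishes for odd $l$. For $l=2j\ge6$ its modulus is
\[
\frac{(1-t^{-2})^j}{4^j(j+1)}\binom{2j}j\le\frac5{64}.
\]
By \eqref{pars} and the Cauchy--Schwarz inequality, $\sum_{l=6,12,\dots}|a_l|/l<0.0221$. Hence
\[
8\pi(Y_1,Y_2)\le\frac\alpha2\Big(t-\frac1t\Big)+0.044\,t .
\]
Adding the five contributions, we obtain
\begin{equation}\label{Y}
4\pi\|Y\|^2\le1.4343\,t+\frac{0.874}t-1.772 .
\end{equation}

\medskip\noindent\emph{Step 3: a field on the prism.}
Let $Z(z)=\frac12(1-|z|/2)_+^2$, and define
\[
F_0=\Big(-\frac12\Big(1-\frac{|z|}2\Big)_+Y(x'),\ \ \operatorname{sgn}z\,\Big[\frac3{4\pi}(H-|z|)_+-d(x')Z(z)\Big]\Big).
\]
The third component jumps by $1/A$ across $\tau$. Therefore $\divv F_0$ is the normalized area measure of $\tau$ minus the normalized volume measure of the unit ball. In other words, $(F_0,\nabla u)$ is the mean of $u$ over the ball minus $m(u)$.

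The first two components of $F_0$ have squared norm $\|Y\|^2/3$ in total. For the third component, note that $\int_{\mathbb D}H^j\,dx'=2\pi/(j+2)$. This gives
\begin{gather*}
\int_\tau\int_0^\infty\Big(\frac3{4\pi}\Big)^2(H-z)_+^2\,dz\,dx'=\frac3{40\pi},\qquad
\int_\tau d^2\,dx'\int_0^\infty Z^2\,dz=\frac1{10}\Big(\frac9{8\pi}-\frac1A\Big),\\
\int_\tau d\int_0^\infty(H-z)_+Z\,dz\,dx'=\int_\tau d\,\Big(\frac{H^2}4-\frac{H^3}{12}+\frac{H^4}{96}\Big)dx'=\frac{379}{3360}-\frac{137}{1440}w .
\end{gather*}
Consequently,
\[
4\pi\|F_0\|^2=\frac{41}{280}+\frac{41}{120}w+\frac{4\pi}3\|Y\|^2 .
\]

Finally, let $\chi=-(1-|x|^2)_+/(8\pi)$ and $F=F_0+\nabla\chi$. The product $(\nabla\chi,\nabla u)$ is $S(u)$ minus the mean of $u$ over the ball. So $F$ satisfies the required identity, and it has the stated symmetry. We have
\[
\|\nabla\chi\|^2=\frac1{20\pi},\qquad (F_0,\nabla\chi)=-\frac1{20\pi}+\frac1{16A}.
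\]
Together with \eqref{Y}, this gives
\[
4\pi\|F\|^2=-\frac3{56}+\frac{101}{120}w+\frac{4\pi}3\|Y\|^2\le0.4781\,t+\frac{0.8003}t-0.644 .
\]
For $t\ge1$ this implies the asserted bound. \qed

\section{Proof of Theorem \ref{th:main}}
\label{app:b}

Here $\|\cdot\|_j$ is the norm of $H^j(\G)$. We abbreviate $\|\cdot\|_\pm=\|\cdot\|_{s\pm1/2}$ and $\ell_h=h^2|\log h|$. We use the following standard facts (\cite{Ne,SS}).
\begin{itemize}
\item The inverse $\Phi$ of $P_\G|_{\G_h}$ has surface Jacobian $J=1+O(h^2)$. The map $\zeta=\Phi-\mathrm{id}$ is $O(h^2)$ and has Lipschitz constant $O(h)$.
\item On $X_h$ the inverse inequality $\|v\|_+\le Ch^{-1/2}\|v\|_s$ holds.
\item Let $I_h$ be $\Pi$ for the Dirichlet problems and nodal interpolation for the Neumann problems. For smooth $u$ one has $\|u-I_hu\|_s=O(h^{3/2})$ and $\sup|D_hI_hu-Du|=O(h)$.
\end{itemize}

\noindent\emph{Step 1: comparison of $a_h$ with $a$.}
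Let $\mathcal K$ and $\mathcal K_h$ be the integral operators with kernel $K$ on $\G$ and $\G_h$. We have
\[
|K(\Phi x-\Phi y)-K(x-y)|\le C\min\{h|x-y|,h^2\}\,|x-y|^{-2}.
\]
The integral of the right-hand side in either variable is $O(\ell_h)$. So $\mathcal K_h-\mathcal K$ has norm $O(\ell_h)$, both on $L^2$ and in the supremum norm.

Next we claim that
\begin{equation}\label{dens}
\|D_hv-Dv\|_{-1}+\|\Pi D_hv-Dv\|_{-1}\le Ch^2\|v\|_+,\qquad v\in X_h .
\end{equation}
For the Dirichlet problems the left-hand side is zero. For the Neumann problems, the components of $Dv\,ds$ are, up to sign, the two-forms $dv_l\wedge dx_j$ and $v_l\,dx_j\wedge dx_k$. The components of $JD_hv\,ds$ are the same forms with $x+\zeta$ in place of $x$. Each term of the difference contains a factor $d\zeta_j$. We test with $\phi\in H^1(\G)$ and move the derivative off this factor by Stokes' theorem, which gives the bound $Ch^2\|v\|_1\|\phi\|_1$. Finally, $(I-\Pi)D_hv$ has mean zero on each triangle and has $L^2$ norm $O(h)\|v\|_1$. Poincar\'e's inequality completes the proof of \eqref{dens}.

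Now let $K'$ be any kernel with $|\pa^\beta K'(x)|\le C|x|^{j-|\beta|}$ for $|\beta|\le2$, where $j\in\{-1,0\}$. Put $d_{il}=h+|x_i-x_l|$. Then
\begin{equation}\label{entry}
\int_{\tau_l}\Big|\int_{\tau_i}\big[K'(x_i-y)-K'(x-y)\big]ds_x\Big|\,ds_y\le Ch^6d_{il}^{\,j-2}.
\end{equation}
For distant triangles this holds because the centroid rule is exact for affine functions. For nearby triangles one estimates the two terms separately. Let $\sigma$ be bounded, let $\chi$ be piecewise constant, and put $|\sigma|_h^2=h^2\sum_l\sup_{\tau_l}|\sigma|^2$. Schur's test gives
\begin{equation}\label{quad}
|e_{K'}(\sigma,\chi)|\le Ch\,|\sigma|_h\|\chi\|_0\quad(j=-1),\qquad
|e_{K'}(\sigma,\chi)|\le C\ell_h|\sigma|_h\|\chi\|_0\quad(j=0).
\end{equation}
For piecewise affine $\sigma$ we have $|\sigma|_h\le C\|\sigma\|_0$.

The operator $\mathcal K$ maps $H^{-1}$ to $L^2$ and $L^2$ to $H^1$. Also $a_h(v,v')=c_K(D_hv,\Pi D_hv')$. The estimates above therefore give, for $v,v'\in X_h$,
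\begin{equation}\label{comp}
a_h(v,v')-a(v,v')=e_K(D_hv,\Pi D_hv')+O(\ell_h)\|v\|_+\|v'\|_+=O(h)\|v\|_+\|v'\|_+ .
\end{equation}
Take $v'=v$. By \eqref{quad}, the kernels of degree $0$ contribute $O(\ell_h)\|v\|_+^2$ to $e_K$. In the Neumann case, the terms that contain $D''$ contribute $O(h)\|v\|_1\|v\|_0$. By the inverse inequality,
\begin{equation}\label{princ}
a_h(v,v)=a(v,v)+e_{K_0}(\sigma,\sigma)+o(1)\|v\|_s^2,\qquad\sigma=D_h'v .
\end{equation}
Here $\sigma$ is piecewise constant, and $h\|\sigma\|_0^2\le C\|v\|_s^2$.

\medskip\noindent\emph{Step 2: a discrete G{\aa}rding inequality.}
Fix a small $\eps>0$. Choose finitely many real functions $\chi_p\in C^\infty(\G)$ with $\sum\chi_p^2=1$, each supported within distance $\eps$ of a point $z_p\in\G$. Let $\pi_p$ be the orthogonal projection onto the tangent plane at $z_p$. In this step $C$ does not depend on $\eps$, and $o(1)$ refers to $h\to0$ with $\eps$ fixed.

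Put $\sigma_p=\chi_p(x_i)\sigma$ on $\tau_i$, so that $\sum_p\|\sigma_p\|_0^2=\|\sigma\|_0^2$. We have
\[
1-\sum_p\chi_p(x_i)\chi_p(x_l)=\frac12\sum_p\big(\chi_p(x_i)-\chi_p(x_l)\big)^2\le C_\eps d_{il}^2 .
\]
By \eqref{entry} and Schur's test,
\begin{equation}\label{loc}
\Big|e_{K_0}(\sigma,\sigma)-\sum_pe_{K_0}(\sigma_p,\sigma_p)\Big|\le C_\eps h^2\|\sigma\|_0^2=o(1)\|v\|_s^2 .
\end{equation}

For small $h$, the part of $\G_h$ within distance $2\eps$ of $z_p$ is a graph over the tangent plane, with Lipschitz constant at most $C\eps$. The projection $\pi_p$ maps its triangles to disjoint planar triangles, and centroids to centroids. If $\eps$ is small, the projected triangles have $t\le3.01$ in cases (i) and (ii), and $t\le1.735$ in case (iii). Let $e^p$ be the form $e_{K_0}$ of this planar mesh. In the projected variables $x,y$, the two kernels differ, Jacobians included, by a function whose $x$-derivatives of order $j\le2$ on each triangle are at most $C\eps|x-y|^{-1-j}$. The proof of \eqref{entry} and \eqref{quad} applies to this difference and gives
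\begin{equation}\label{flat}
|e_{K_0}(\sigma_p,\sigma_p)-e^p(\sigma_p,\sigma_p)|\le C\eps h\|\sigma_p\|_0^2 .
\end{equation}

Let $\tilde v_p=I_h(\chi_pv)$ for the Neumann problems and $\tilde v_p=\sigma_p$ for the Dirichlet problems. Let $v_p$ be the same function transferred to the planar mesh. In the Dirichlet case $D'v_p=\sigma_p$. In the Neumann case $|D'v_p-\sigma_p|\le C\eps|\sigma_p|+C_\eps\sup_{\tau_i}|v|$ on the projection of $\tau_i$. Combining this with \eqref{quad}, \eqref{loc} and \eqref{flat}, we find
\begin{equation}\label{sum}
\Big|e_{K_0}(\sigma,\sigma)-\sum_pe^p(D'v_p,D'v_p)\Big|\le(C\eps+o(1))\|v\|_s^2 .
\end{equation}
Let $a_p[\phi]=b_{K_0}(D'\phi,D'\phi)$ on the tangent plane. The leading form of the TESP is the direct sum of an elastic form and a scalar form. So in all three cases Theorems \ref{th:pos}, \ref{th:kelvin} and \ref{th:hyper} give
\begin{equation}\label{key}
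\re e^p(D'v_p,D'v_p)\ge-\tfrac{15}{16}\,a_p[v_p].
\end{equation}

We now replace $v_p$ by $R_pv=(\chi_pv)\circ(\pi_p|_\G)^{-1}$, where the operator $R_p$ does not depend on the mesh. First, $\|\tilde v_p-\chi_pv\|_s\le C_\eps h\|v\|_+$. In the Dirichlet case this holds even in $L^2$. In the Neumann case it holds even in $H^1$, because the second derivatives of $v$ vanish on each triangle.

Second, $v_p\circ\Psi=\tilde v_p\circ(\pi_p|_\G)^{-1}$, where $\Psi=\pi_p\circ\Phi\circ(\pi_p|_\G)^{-1}$. The map $\Psi-\mathrm{id}$ is $O(h^2)$ with Lipschitz constant $O(h)$, and we extend it to the plane with the same bounds. The operator $\phi\mapsto\phi\circ\Psi-\phi$ is bounded on $L^2$ and on $H^1$, and it has norm $O(h^2)$ from $H^1$ to $L^2$. By interpolation it has norm $O(h)$ from $H^1$ to $H^{1/2}$ and from $H^{1/2}$ to $L^2$. The same holds for $\Psi^{-1}$, whose Jacobian is $1+O(h)$. By duality the norm from $L^2$ to $H^{-1/2}$ is also $O(h)$. Hence
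\[
\|v_p-R_pv\|_{H^s}\le C_\eps h\|v\|_+=o(1)\|v\|_s .
\]
The form $a_p$ is bounded on functions in $H^s$ with support in a fixed compact set. From \eqref{princ}, \eqref{sum} and \eqref{key} we therefore obtain
\[
\re a_h(v,v)\ge\re a(v,v)-\tfrac{15}{16}\sum_pa_p[R_pv]-(C\eps+o(1))\|v\|_s^2 .
\]

Both $a$ and $\sum_pa_p[R_p\,\cdot\,]$ are forms of classical pseudodifferential operators of order $2s$ on $\G$. The principal symbol of $a$ at a point is the Fourier symbol of the leading form on the tangent plane. It is Hermitian and positive definite, by \eqref{blocks} and by \eqref{sos} with $b$ in place of $c$. Since $\sum\chi_p^2=1$, the principal symbol of the second form differs from it by at most $C\eps|\xi|^{2s}$. So the principal symbol of $a-\frac{15}{16}\sum_pa_p[R_p\,\cdot\,]$ has a positive lower bound that is uniform for small $\eps$. We apply G{\aa}rding's inequality to this form, fix $\eps$ small enough, and then take $h$ small. The result is
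\begin{equation}\label{gard}
\re a_h(v,v)\ge c\|v\|_s^2-C'\|v\|_-^2,\qquad v\in X_h .
\end{equation}

\medskip\noindent\emph{Step 3: stability.}
Suppose that \eqref{infsup} fails. Then there are meshes with $h\to0$ and functions $v_h\in X_h$ with $\|v_h\|_s=1$ for which the left-hand side of \eqref{infsup} tends to zero. Along a subsequence, $v_h\to v$ weakly in $H^s$ and strongly in $H^{s-1/2}$. For smooth $\phi$, \eqref{comp} gives
\[
a(v_h,I_h\phi)=a_h(v_h,I_h\phi)+O(h^{1/2})\to0 .
\]
Thus $a(v,\phi)=0$ for all smooth $\phi$, and $v=0$ because the frequency is regular. But then $\|v_h\|_-\to0$ and $a_h(v_h,v_h)\to0$, which contradicts \eqref{gard}.

\medskip\noindent\emph{Step 4: error estimates.}
The operator of $a$ is strongly elliptic and injective. So it and its adjoint are invertible, and smooth data give smooth solutions.

The function $\mathcal K_hDu$ differs from the smooth function $(\mathcal KDu)\circ P_\G$ by $O(\ell_h)$ in the supremum norm. Hence $|e_K(Du,\chi)|\le C\ell_h\|\chi\|_0$ for piecewise constant $\chi$. By \eqref{quad}, we also have $|e_K(D_hI_hu-Du,\chi)|\le Ch^2\|\chi\|_0$. Using \eqref{comp}, and Taylor's formula for $f_h$, we obtain
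\begin{equation}\label{cons}
|(a_h-a)(I_hu,v)|+|f_h(v)-\langle f,v\rangle|\le C\ell_h\|v\|_+,\qquad v\in X_h .
\end{equation}
It follows that $|a_h(u_h-I_hu,v)|\le C(h^{3/2}+h^{-1/2}\ell_h)\|v\|_s$. By \eqref{infsup}, $\|u_h-I_hu\|_s\le Ch^{3/2}|\log h|$. This proves the first error estimate.

For smooth $\phi$, let $z$ be the smooth solution of $a(\cdot,z)=\langle\cdot,\phi\rangle$. Then
\begin{multline*}
\langle u-u_h,\phi\rangle=a(u-u_h,z-I_hz)+\big[\langle f,I_hz\rangle-f_h(I_hz)\big]\\
+(a_h-a)(I_hu,I_hz)+(a_h-a)(u_h-I_hu,I_hz).
\end{multline*}
The first term is $O(h^3|\log h|)$. The next two are $O(\ell_h)$ by \eqref{cons}. By \eqref{comp}, the last term is at most $Ch\|u_h-I_hu\|_+=O(\ell_h)$.

Each component of a layer potential at a point off $\G$ is a functional of this kind. As the point varies in a compact set, $\phi$ stays in a bounded subset of $C^\infty(\G)$. Finally, by \eqref{dens} and $J=1+O(h^2)$, replacing $\G$ by $\G_h$ changes the potential of $u_h$ by $O(h^2)\|u_h\|_+=O(h^2)$. This proves the estimate for the field. \qed

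\end{document}
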